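# An exact quantization of higher-spin Jackiw–Teitelboim gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize the $\mathfrak{sl}(N,\mathbb R)$ gauge theory of higher-spin Jackiw–Teitelboim gravity on the disk, for every $N\ge 2$. The path integral is a finite positive measure on totally positive holonomies, and needs no analytic continuation or divergent normalization. We compute in closed form every correlator of boundary-anchored Wilson lines in degenerate representations whose intersection graph has no cycle. This includes all time-ordered correlators and the out-of-time-ordered four-point function. Each crossing contributes an $(N-1)$-fold Barnes integral that generalizes the Wilson function. At $N=2$ the result proves the 6-j rule for these diagrams in the probabilistic Schwarzian theory.

## 1 Introduction and summary of results

Two-dimensional dilaton gravity is one of the rare settings in which correlators can be computed at finite gravitational coupling. On the disk, Jackiw–Teitelboim (JT) gravity reduces to the Schwarzian theory, whose bi-local correlators obey simple diagrammatic rules [2–4]. Iliesiu, Pufu, Verlinde and Wang [1] derived these rules from a BF theory with a loop defect, with the bi-local operators realized as Wilson lines. Their gauge group is an extension of $PSL(2,\mathbb R)$. The derivation continues a representation label to $i\infty$, truncates characters and discards divergent constants. They left other gauge algebras as an open direction.

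The rank-one theory has since been partly made rigorous. Bauerschmidt, Losev and Wildemann constructed the Schwarzian measure [5], and Losev computed its correlators of non-intersecting lines [6]. Xiao recently treated two intersecting lines for the hyperbolic orbit measures, leaving the Schwarzian measure itself open [7].

Less is known for $\mathfrak{sl}(N,\mathbb R)$, which describes gravity coupled to fields of spin $3,\dots,N$. The boundary action [9], the exact disk partition function [10] and semiclassical correlators [11] are available. To our knowledge, no exact Wilson line correlator has been computed for $N>2$. We compute them here.

Let $\mathfrak a=\{s\in\mathbb R^N:\sum_j s_j=0\}$, with measure $ds=ds_1\cdots ds_{N-1}$. The density of states and the vertex are

$$d\mu(s)=\frac{ds}{(2\pi)^{N-1}(N-1)!}\prod_{j<k}\frac{(s_j-s_k)\sinh\pi(s_j-s_k)}{\pi},\tag{1.1}$$

$$V_\lambda(s,s')=\frac{\Gamma(\lambda;s,s')}{N\,\Gamma(N\lambda)},\qquad \Gamma(\lambda;s,s')=\prod_{j,k=1}^N\Gamma(\lambda+is_j-is'_k).\tag{1.2}$$

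For $a,b,c,d\in\mathfrak a$, the crossing kernel is

$$X_{\lambda\lambda'}(a,b,c,d)=\frac1N\,V_\lambda(b,a)\,V_{\lambda'}(d,a)\,J_{N-1}(1),\tag{1.3}$$

where

$$J_n(\sigma)=\frac1{n!}\int\frac{\prod_{j=1}^n\frac{dy_j}{2\pi i}\,\sigma^{y_j}P(y_j)}{\prod_{j\ne k}\Gamma(y_j-y_k)},\qquad P(y)=\prod_{l=1}^N\frac{\Gamma(ic_l-y)\,\Gamma(\lambda+y-id_l)\,\Gamma(\lambda'+y-ib_l)}{\Gamma(\lambda+\lambda'+y-ia_l)}.\tag{1.4}$$

The contours are $\operatorname{Re}y_j=y_0$, with $-\min(\lambda,\lambda')<y_0<0$.

A Wilson line $\mathcal W_\lambda$ is oriented from a source to a target on the boundary, which runs counterclockwise. The *intersection graph* of a diagram has a node for each line and an edge for each intersecting pair.

**Theorem.** *Take Wilson lines with weights $\lambda_i>0$ and distinct endpoints, whose intersection graph has no cycle. Let $\tau_\alpha$ be the boundary length of the face $\alpha$ of the diagram. In the theory defined by (3.8),*

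$$\Big\langle\prod_i\mathcal W_{\lambda_i}\Big\rangle=\int\prod_\alpha d\mu(s_\alpha)\,e^{-\tau_\alpha |s_\alpha|^2/2}\prod_{\substack{\text{uncrossed}\\ \text{lines}}}V\ \prod_{\text{crossings}}X\prod_{\substack{\text{segments between}\\ \text{adjacent crossings}}}\frac1V,\tag{1.5}$$

*and the integral converges absolutely.*

In $V_\lambda(s,s')$, the face $s$ lies to the right of the line and $s'$ to its left. In $X_{\lambda\lambda'}$, the face $a$ is to the left of both lines and $c$ is to the right of both. The face $b$ is to the right of the line $\lambda$ only, and $d$ is to the right of the line $\lambda'$ only.

Diagrams with cycles are given by convergent finite-dimensional integrals, but we do not reduce them to the form (1.5). For $N=2$, reference [1] gives such a reduction at a formal level.

Several ingredients are borrowed:

- The role of positivity in JT gravity was proposed in [3], and the rank-one decomposition into polygons appears in [4, 8].
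- Positive configurations of flags and their potential are due to Fock, Goncharov and Shen [12].
- The link between Brownian motion and Whittaker functions, with its product formula, is due to O'Connell [13] and was extended by Chhaibi [14].
- The shape of (1.3) was suggested by Le Floch's braiding kernel in Toda CFT [15]. We expect (1.3) to be a limit of that kernel, but we neither use nor prove this.

The new steps are the closed higher-rank measure, a fusion rule for Wilson line endpoints, and the derivation of (1.3) and (1.5).

Section 2 reviews the classical theory, and Section 3 defines the path integral. Section 4 derives the Theorem and specializes it to $N=2$. Section 5 lists open problems. The appendices contain the proofs of the gluing rules, the fusion rule and the formula for the crossing kernel.

## 2 Classical analysis of $\mathfrak{sl}(N,\mathbb R)$ gauge theory

### 2.1 Boundary conditions and the boundary action

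Let $G=SL(N,\mathbb R)$. Write $U$ for its lower unitriangular subgroup and $B$ for its upper triangular matrices with positive diagonal. Set $\epsilon=(-1)^{N-1}$ and $\chi(n)=\sum_k n_{k+1,k}$ for $n\in U$.

Integrating out the adjoint scalar of the BF theory makes the connection flat, $A=\gamma^{-1}d\gamma$. With a quadratic boundary potential and Drinfeld–Sokolov boundary conditions, one is left with [9, 10]

$$A_u=\sum_kE_{k,k+1}+(\text{lower triangular}),\qquad S=\frac12\int du\,\operatorname{tr}A_u^2,\qquad \gamma(u+\beta)=\epsilon\gamma(u).\tag{2.1}$$

Here $E_{jk}$ are the matrix units, and the coupling is absorbed into the unit of length. A gauge transformation $\gamma\to\gamma\,n(u)$ with $n\in U$ changes the Lagrangian by $\partial_u\chi(n)$.

Locally one can choose the gauge $A_u=\sum_kE_{k,k+1}+\operatorname{diag}\varphi'$, with $\varphi\in\mathfrak a$. Then $S=\frac12\int|\varphi'|^2$, so $\varphi$ is a Brownian motion on an open arc. This reduction is formal. It only motivates the definition in Section 3, from which everything else is derived.

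### 2.2 Holonomies and Wilson lines

Let $\Delta_k(g)$ be the upper right $k\times k$ minor of $g$, and let $G^+$ be the set where all $\Delta_k>0$. Let $w$ be antidiagonal with $w_{k,N+1-k}=(-1)^{k-1}$, so that $w^2=\epsilon$. Each $g\in G^+$ is uniquely $g=n\,w\,t\,n'$, with $n,n'\in U$ and $t$ positive diagonal. Define

$$\ell_k(g)=\log\frac{\Delta_k(g)}{\Delta_{k-1}(g)},\qquad W(g)=\chi(n)+\chi(n').\tag{2.2}$$

The vector $\ell(g)\in\mathfrak a$ is gauge invariant and generalizes the geodesic length. The function $W$ of a holonomy transforms exactly as the action on the corresponding arc. Also $\ell(\epsilon g^{-1})=\ell(g)^*$, where $x^*=(-x_N,\dots,-x_1)$.

The covector $\xi=e_1^T\gamma^{-1}$ and the vector $v=\gamma e_N$ are gauge invariant. For $u<u'<u+\beta$, the Wilson line from $u$ to $u'$ is

$$\mathcal W_\lambda(u,u')=L^{-N\lambda},\qquad L=\xi(u)\,v(u')=\Delta_1\big(\gamma(u)^{-1}\gamma(u')\big).\tag{2.3}$$

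This is a matrix element of the holonomy in the degenerate representation whose highest weight is $-N\lambda$ times the first fundamental weight.

For $N=2$, set $\mathcal F'=e^{2\varphi_1}$. Then $S=-\frac12\int\{\mathcal F,u\}$ and $L=(\mathcal F(u')-\mathcal F(u))/\sqrt{\mathcal F'(u)\mathcal F'(u')}$. So (2.3) is the bi-local operator of [1], at coupling $C=\frac12$.

## 3 Quantization and choice of integration domain

### 3.1 Harmonic analysis

Let $B_+\subset B$ be the totally positive matrices, meaning that every minor not identically zero on $B$ is positive. Write $t(h)$ for the diagonal of $h$, and put

$$\omega(dh)=\frac{\prod_{i<j}dh_{ij}\prod_{i<N}d\log h_{ii}}{\prod_{k<N}\Delta_k(h)}.$$

The Whittaker functions $\psi_s$, for $s\in\mathfrak a$, are defined by

$$\int_{B_+}\omega(dh)\,e^{-W(h)}\,t(h)^{is}f(\ell(h))=\int_{\mathfrak a}dx\,f(x)\,\psi_s(x),\tag{3.1}$$

where $t^{is}=\prod_kt_k^{is_k}$. In the coordinates of Appendix A this is Givental's integral. It satisfies $|\psi_s|\le\psi_0$ and $\psi_s(x^*)=\overline{\psi_s(x)}=\psi_{-s}(x)$.

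We use three published results. Their $SL(N)$ forms follow from the $GL(N)$ forms by separating the overall scalar.

**Plancherel theorem [16].** The map $f\mapsto\hat f(s)=\int f\,\overline{\psi_s}\,dx$ is unitary from $L^2(\mathfrak a)$ onto the permutation-symmetric functions in $L^2(d\mu)$.

**Stade's formula [17].** For $\operatorname{Re}\lambda>0$, with absolute convergence,

$$\int dx\,e^{-N\lambda x_1}\,\psi_s(x)\,\overline{\psi_{s'}(x)}=V_\lambda(s,s').\tag{3.2}$$

**O'Connell's theorem [13].** For standard Brownian $\varphi$, the holonomy across an arc of length $\tau$ lies in $B_+$ and has law

$$\vartheta_\tau(\ell(h))\,e^{-W(h)}\,\omega(dh),\qquad \vartheta_\tau=\int d\mu(s)\,e^{-\tau|s|^2/2}\,\psi_s .\tag{3.3}$$

This is Theorem 3.1 of the first paper in [13], in the matrix form of the second. Time reversal converts his path ordering to ours. In particular $\vartheta_\tau\ge0$ and $\hat\vartheta_\tau(s)=e^{-\tau|s|^2/2}$.

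### 3.2 Positive polygons and gluing

A *polygon* is a collection of frames $\gamma_1,\dots,\gamma_n\in G/U$ modulo the left action of $G$, extended by $\gamma_{i+n}=\epsilon\gamma_i$. Write $\ell_{ij}=\ell(\gamma_i^{-1}\gamma_j)$ and $L_{ij}=\xi_iv_j$, with $j$ understood in the range $i<j<i+n$.

The polygon is *positive* if it can be put in the form

$$\gamma_1=t,\qquad\gamma_{i+1}=\gamma_ih_i\quad(1\le i\le n-2),\qquad\gamma_n=w,$$

with $t$ positive diagonal and $h_i\in B_+$. We then say that vertex $n$ is at infinity. For a function $F$ of positive polygons, define

$$[F]=\int\prod_{k<N}d\log t_k\prod_{i=1}^{n-2}\omega(dh_i)\,e^{-W(h_i)}\;e^{-\chi_t(h_1\cdots h_{n-2})}\,F,\qquad\chi_t(h)=\sum_k\frac{t_k\,h_{k,k+1}}{t_{k+1}\,h_{k+1,k+1}}.\tag{3.4}$$

Appendix A proves two properties.

- **Symmetry.** The integral is invariant under cyclic relabelling of the vertices. It is also invariant under charge conjugation, which sends each $\ell_{ij}$ to $\ell_{ij}^*$ and reverses all Wilson lines.
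- **Gluing.** Cut along any diagonal $ij$. If $F'$ and $F''$ depend on the two pieces, then $[F'F'']=\int dx\,[F']_x[F'']_x$, where the subscript fixes $\ell_{ij}=x$.

Let $F$ be a function of the $(m+1)$-gon $(1,h_1,h_1h_2,\dots,h)$, where $h=h_1\cdots h_m$. Write the $(m+2)$-gon in the form (3.4), and also cut it along the diagonal $(1,m+1)$. Both descriptions contain the factor $e^{-\chi_t(h)}$. Cancelling it shows that multiplication pushes $F\prod_ie^{-W(h_i)}\omega(dh_i)$ forward to $[F]_{\ell(h)}\,e^{-W(h)}\omega(dh)$. By (3.1),

$$\int\prod_{i=1}^m\omega(dh_i)\,e^{-W(h_i)}\,F\,t(h)^{is}=[F\,\psi_s(\ell_{1,m+1})].\tag{3.5}$$

Since $t(h)^{is}$ is multiplicative, functions $f_i\in L^1(\psi_0\,dx)$ satisfy

$$\Big[\psi_s(\ell_{n1})\prod_{i<n}f_i(\ell_{i,i+1})\Big]=\prod_{i<n}\hat f_i(s).\tag{3.6}$$

Let $(f\star f')(x)$ be the triangle integral $[f(\ell_{12})f'(\ell_{23})]$ at fixed $\ell_{13}=x$. Rotating (3.6) with $n=3$ gives

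$$f\star\psi_s=\psi_s\star f=\hat f(s)\,\psi_s,\qquad\text{hence}\qquad\vartheta_\tau\star\vartheta_{\tau'}=\vartheta_{\tau+\tau'}.\tag{3.7}$$

### 3.3 The partition function

For an observable $F$ that depends on the frames at $u_1<\dots<u_n<u_{n+1}=u_1+\beta$, we define

$$\langle F\rangle=\Big[F\prod_{i=1}^n\vartheta_{u_{i+1}-u_i}(\ell_{i,i+1})\Big].\tag{3.8}$$

Each arc carries the kernel (3.3), the total holonomy is central, and the polygon is positive. The positivity condition takes over the role played in [1] by the choice of gauge group.

The measure (3.8) is positive and rotation invariant. By (3.7), it does not change when we mark an additional point. By (3.5) at $s=0$, its restriction to an arc $[0,u]$ with $u<\beta$ is Wiener measure weighted by $\vartheta_{\beta-u}(\ell^*)/\psi_0(\ell)$, where $\ell$ is the length across the arc. So it realizes the action (2.1) on every proper arc.

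The total mass is

$$Z(\beta)=\int d\mu(s)\,e^{-\beta|s|^2/2}=\frac{\sqrt N\,\prod_{j=1}^{N-1}j!}{(2\pi)^{(N-1)/2}}\;\beta^{-(N^2-1)/2}\exp\frac{\pi^2N(N^2-1)}{6\beta}.\tag{3.9}$$

To evaluate it, put $\rho_k=\frac{N+1}2-k$ and expand $\prod_{j<k}2\sinh\pi(s_j-s_k)$ as the antisymmetrization of $e^{2\pi\rho\cdot s}$. The Vandermonde polynomial is harmonic, so its Gaussian average is its value at the centre $s=2\pi\rho/\beta$. The dependence on $\beta$ is the one found by localization [10].

## 4 Wilson lines and bi-local operators

### 4.1 Two-point function and time-ordered correlators

Consider a polygon in which some sides are boundary arcs of total length $\tau>0$. Fix the lengths $x_1,\dots,x_r$ of the other sides, oriented as in the neighbouring polygons. Expanding one $\vartheta$ as in (3.3) and using (3.6) gives the amplitude

$$\int d\mu(s)\,e^{-\tau|s|^2/2}\prod_{j=1}^r\psi_s(x_j).$$

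Now split a diagram into *clusters*, the connected components of its intersection graph. Their convex hulls are disjoint. The rest of the disk consists of polygons of the above type, one for each face that touches the boundary. Gluing gives

$$\Big\langle\prod_i\mathcal W_{\lambda_i}\Big\rangle=\int\prod_\alpha d\mu(s_\alpha)\,e^{-\tau_\alpha|s_\alpha|^2/2}\prod_{\text{clusters}}\mathcal A,\qquad\mathcal A=\Big[\prod_{\text{sides}}\psi_{s_\alpha}(\ell)\prod_{\text{lines}}L^{-N\lambda}\Big].\tag{4.1}$$

Since $|\psi_s|\le\psi_0$, the exchange of integrals is justified whenever each $\mathcal A$ is finite with all labels set to zero.

For a single line, (3.2) gives $\mathcal A=V_\lambda$. This proves (1.5) for non-intersecting lines. In particular,

$$\langle\mathcal W_\lambda(0,\tau)\rangle=\int d\mu(s)\,d\mu(s')\,e^{-\tau|s|^2/2-(\beta-\tau)|s'|^2/2}\,V_\lambda(s,s').\tag{4.2}$$

By Hölder's inequality, the correlator of any collection of lines is therefore finite.

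### 4.2 Out-of-time-ordered correlators and intersecting Wilson lines

When two lines cross, their sources are adjacent. After a rotation the lines run from $1$ to $3$ and from $2$ to $4$. Let $[F]_{abcd}$ denote the quadrilateral integral with the weight $\psi_a(\ell_{41})\psi_b(\ell_{12})\psi_c(\ell_{23})\psi_d(\ell_{34})$. Appendix C proves that

$$\big[L_{13}^{-N\lambda}L_{24}^{-N\lambda'}\big]_{abcd}=X_{\lambda\lambda'}(a,b,c,d),\tag{4.3}$$

with absolute convergence. Hence

$$\langle\mathcal W_\lambda(u_1,u_3)\,\mathcal W_{\lambda'}(u_2,u_4)\rangle=\int\prod_{s=a,b,c,d}d\mu(s)\,e^{-\tau_s|s|^2/2}\;X_{\lambda\lambda'}(a,b,c,d).\tag{4.4}$$

Here $\tau_b=u_2-u_1$, $\tau_c=u_3-u_2$, $\tau_d=u_4-u_3$ and $\tau_a=\beta-u_4+u_1$. The kernel is bounded by its value at zero labels. So (4.4) is holomorphic for $\operatorname{Re}\tau_s>0$, and it also gives the real-time correlator.

As a check, let $\lambda'\to0$. Then $V_{\lambda'}(d,a)$ becomes the identity kernel, and the denominator of $P$ cancels. Gustafson's integral [19] evaluates what remains of $J_{N-1}(1)$ as $NV_{\lambda'}(c,b)$. So the second line disappears, with the correct normalization.

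### 4.3 Many intersecting lines

We now compute $\mathcal A$ for a cluster whose intersection graph is a tree, by induction on the number of lines. The cases of one and two lines are done.

Root the tree, and choose a line $m$ that has children, all of them leaves. The lines crossing $m$ do not cross each other, so they are linearly ordered along $m$. At least one of the outermost ones is a leaf $l$. The arc that $l$ cuts off contains one endpoint of $m$. It contains no other endpoint, since any further lines there would be disconnected from $m$.

Suppose first that this endpoint is the target of $m$. We apply the fusion rule (B.3) to these three consecutive vertices. It removes $l$ and multiplies the amplitude by $X/V$. The factor $X$ belongs to the crossing of $l$ and $m$. The factor $V$ belongs to the segment of $m$ between that crossing and the next.

The same rule at zero labels shows that $\mathcal A$ converges absolutely. If the endpoint is the source of $m$, we apply charge conjugation first. This reverses the lines and the signs of the labels, and $V_\lambda(-s',-s)=V_\lambda(s,s')$.

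Together with (4.1), this proves the Theorem.

### 4.4 Recovering the Schwarzian theory

For $N=2$, write each label as $(k,-k)$. Then $d\mu=\pi^{-2}k\sinh(2\pi k)\,dk$ on $\mathbb R$, and $V_\lambda=\Gamma(\lambda\pm ik\pm ik')/2\Gamma(2\lambda)$. As usual, $\pm$ means a product over signs.

Closing the contour of $J_1(1)$ to the right picks up the poles at $y=\pm ic+n$, and gives

$$X=\frac{\Gamma(\lambda\pm ia\pm ib)\,\Gamma(\lambda\pm ic\pm id)\,\Gamma(\lambda'\pm ia\pm id)\,\Gamma(\lambda'\pm ib\pm ic)}{8\,\Gamma(2\lambda)\,\Gamma(2\lambda')}\;\mathbb W,$$

$$\mathbb W=\frac{\Gamma(-2ic)\;{}_4F_3\big(\lambda+ic\pm id,\ \lambda'+ic\pm ib;\ \lambda+\lambda'+ic\pm ia,\ 1+2ic;\ 1\big)}{\Gamma(\lambda+\lambda'+ic\pm ia)\,\Gamma(\lambda-ic\pm id)\,\Gamma(\lambda'-ic\pm ib)}+(c\to-c).$$

This is the Wilson function [20] that appears in the 6-j symbol of [1, 2, 7].

We can also identify the measures. Take the Schwarzian measure of [5] with $\sigma^2=2\beta$, whose cross-ratio observable corresponds to $\beta/L$. Theorem 1 of [6] gives the integer moments of non-intersecting observables, and they equal $\pi^2$ times (1.5).

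The equality extends to lines with shared endpoints, because paths are continuous and higher moments are locally bounded under both measures. It therefore holds for the edges of any triangulation. These observables have exponential moments [6], so their joint laws agree. The Ptolemy relation expresses every other $L_{ij}$ through them.

Thus the Schwarzian measure agrees with $\pi^2\langle\,\cdot\,\rangle$ on all bi-local observables, and (1.5) holds for it. This establishes the 6-j rule expected in [6, 7] for every diagram without cycles.

## 5 Discussion and future directions

We have defined the disk path integral of $\mathfrak{sl}(N,\mathbb R)$ gravity as a positive measure and computed its Wilson line correlators for all intersection patterns without cycles.

The main gap is a closed form for diagrams with cycles, such as three mutually intersecting lines. We expect (1.5) to remain valid with $\tau_\alpha=0$ on interior faces. A proof needs control of integrals that have no Gaussian factor.

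Our crossing kernel is specific to degenerate representations, for which the fusion rule has a single channel. General representations should require multiplicity labels. It would also be interesting to extract the higher-spin Lyapunov exponent [11] from (4.4), and to extend the construction to other split groups and to surfaces of higher genus.

## Appendix A: Positive polygons

### A.1 Coordinates

For $h\in B_+$, let $D^m_k$ be the minor with rows $1,\dots,k$ and columns $m-k+1,\dots,m$, and set $D^m_0=1$. Put $T_{m,k}=\log(D^m_k/D^m_{k-1})$ for $1\le k\le m\le N$. We call $T_m$ the $m$-th row of the pattern, so that $T_N=\ell(h)$.

The following facts are standard [13, 18]. The set $B_+$ is a semigroup, and it is open and closed in $B\cap G^+$. The $D^m_k$, apart from $D^N_N=1$, are free positive coordinates on it. In these coordinates $\omega=\prod d\log D^m_k$, and

$$W=\sum_{1\le k\le m<N}\big(e^{T_{m,k}-T_{m+1,k}}+e^{T_{m+1,k+1}-T_{m,k}}\big).\tag{A.1}$$

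### A.2 Symmetry

**The domain.** Let $\mathcal Q_n$ be the set of polygons with $\gamma_i^{-1}\gamma_j\in G^+$ for all $i<j<i+n$. It is rotation invariant. Each element has a unique representative with $\gamma_n=w$, $\gamma_1$ positive diagonal and the other $\gamma_i\in B$. By A.1, the positive polygons form a connected component of $\mathcal Q_n$.

For $N=2$ this component is all of $\mathcal Q_n$. The irreducible representation $SL(2)\to SL(N)$, in its standard orthonormal basis, preserves $U$, $B_+$ and $w$, and sends $-1$ to $\epsilon$. It therefore produces a rotation-invariant set of positive polygons. So rotation maps the positive component to itself.

**The weight.** The sum $\sum_{i=1}^nW(\gamma_i^{-1}\gamma_{i+1})$ is gauge invariant and cyclic. In the gauge of (3.4), we have $W(w^{-1}\epsilon t)=0$. We also have $W((th)^{-1}w)=\chi_t(h)$, because $w^{-1}E_{k,k+1}w=-E_{N+1-k,N-k}$. So this sum is the exponent in (3.4).

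**The measure.** Put $\Delta=\prod_{k<N}\Delta_k$. Take the invariant measure on $(G/U)^n$, divide by $G$, and multiply by $\prod_i\Delta(\gamma_i^{-1}\gamma_{i+1})^{-1}$. The result is cyclic. We now evaluate it in the gauge of (3.4).

- On $B$, the invariant measure of $G/U$ is the left Haar measure $t(h)^{-\rho}\Delta(h)\,\omega(dh)$.
- Fixing $\gamma_n=w$ and dividing by its stabilizer leaves $t^{-2\rho}\prod_kd\log t_k$ for $\gamma_1$.
- The two sides at vertex $n$ have $\Delta=t^{-\rho}$ and $\Delta=t(\gamma_{n-1})^{-\rho}$.

All the factors of $\Delta$ and $t^\rho$ cancel, which leaves the measure in (3.4).

Charge conjugation is the automorphism $g\mapsto w(g^T)^{-1}w^{-1}$. It preserves $U$, $\chi$, $w$, $B_+$ and the invariant measures. It sends $\ell$ to $\ell^*$, and hence $L_{ij}$ to $L_{ji}$.

### A.3 Gluing

By rotation, we may assume that the diagonal joins vertex $j$ to the vertex at infinity. Put $h=h_1\cdots h_{j-1}$ and $t'=t\,t(h)$. The two pieces have coordinates $(t,h_1,\dots,h_{j-1})$ and $(t',h_j,\dots,h_{n-2})$, and the diagonal has length $-\log t'$. Since $\chi_t(hh')=\chi_t(h)+\chi_{t'}(h')$, the integral (3.4) factorizes at fixed $t'$.

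## Appendix B: The fusion rule

### B.1 A uniqueness lemma

The following argument is a positive analogue of the theory of the Kirillov model [21]. In this subsection the determinant of $h$ is unconstrained.

Let $\bar h=n\,w\,t\,n'$ be the upper left $(N-1)\times(N-1)$ block of $h$. Write the first $N-1$ entries of the last column of $h$ as $ny$. Computing minors gives

$$y_k=\frac{D^N_k}{D^{N-1}_{k-1}},\qquad h_{N-1,N}=\sum_{k<N}\eta_ky_k,\qquad\eta_k=n_{N-1,k}=h_{N-1,N-1}\frac{D^{N-2}_{k-1}}{D^{N-1}_k}.\tag{B.1}$$

In particular, the rows $T_N$ and $T_{N-1}$ determine $h$ up to left and right multiplication by lower unitriangular matrices of that block.

**Lemma.** *Let $r(h)$ depend only on $T_N$ and $T_{N-1}$. Suppose that the integral of $r\,e^{-W-\sum_kp_kh_{k,k+1}}\,\omega$ at fixed diagonal converges absolutely and vanishes, for almost every diagonal and almost every $p\in\mathbb R_{>0}^{N-1}$. Then $r=0$ almost everywhere.*

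*Proof.* For $N=1$ there is no integral. For $N>1$, fix $h_{NN}$ and $p_{N-1}$, and integrate over the last column:

$$r'=\int\prod_kd\log y_k\;r\,e^{-(W(h)-W(\bar h))}\,e^{-p_{N-1}\,\eta\cdot y}.$$

By (A.1) and (B.1), $r'$ depends only on $T_{N-1}$ and $T_{N-2}$. It satisfies the hypothesis for $N-1$, so it vanishes by induction.

At fixed $T_{N-1}$ and $h_{NN}$, the function $r\,e^{-(W(h)-W(\bar h))}$ depends only on $y$, and $r'$ is its Laplace transform. The map $(p_{N-1},T_{N-2})\mapsto p_{N-1}\eta$ is a diffeomorphism onto the positive orthant. Injectivity of the Laplace transform gives $r=0$. $\square$

### B.2 Fusing consecutive vertices

Consider consecutive vertices $0,1,\dots,m+1$. At fixed $\ell_{0,m+1}=x$, use the frame in which $\gamma_0=t$ and $\gamma_{m+1}=w$. The vectors $v_1,\dots,v_m$ then have positive components.

Call a nonzero covector *admissible* if its components are nonnegative in this frame. The covector of any vertex other than $1,\dots,m$ is admissible. Indeed $\xi_0\propto e_1^T$, the vertex $m+1$ taken one period earlier gives $e_N^T$, and any other vertex gives $e_1^Th\,t^{-1}$ with $h\in B_+$.

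Let $F(\xi)=F_0\prod_{j=1}^m(\xi v_j)^{-N\lambda_j}$, where $F_0$ is an invariant function of the vertices $1,\dots,m$. Assume that $\operatorname{Re}\lambda_j\ge0$ and that $\Lambda=\sum_j\lambda_j$ has positive real part. Define an open and a closed amplitude,

$$K_F(x,\xi)=\big[\psi_c(\ell_{01})\,F(\xi)\,\psi_a(\ell_{m,m+1})\big]_x,\qquad A_F(c,a)=\big[\psi_c(\ell_{01})\,F(\xi_0)\,\psi_a(\ell_{m0})\big].\tag{B.2}$$

The second polygon has vertices $0,\dots,m$. Let $K_\Lambda$ be the open amplitude for $m=1$ and $F=(\xi v_1)^{-N\Lambda}$. The corresponding closed amplitude is $V_\Lambda(c,a)$, which never vanishes.

**Fusion rule.** *Assume $A_{|F|}(0,0)<\infty$. For almost every $x$ and every admissible $\xi$,*

$$K_F(x,\xi)=\frac{A_F(c,a)}{V_\Lambda(c,a)}\,K_\Lambda(x,\xi).\tag{B.3}$$

*For $F\ge0$ and $a=c=0$ the identity holds in $[0,\infty]$. In general it holds wherever the version with $|F|$ and $a=c=0$ is finite.*

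*Proof.* Let $R$ be the difference of the two sides. Add a vertex $*$ between $m+1$ and $0$, and set $\xi=\xi_*$. Put test functions $f,f'\in C_c(\mathfrak a)$ on the sides $(*,0)$ and $(m+1,*)$.

By (3.7), integrating out the vertices $0$ and $m+1$ turns $K_F$ into $\hat f(c)\hat f'(a)A_F(c,a)$, with absolute convergence. The same holds for $K_\Lambda$. Hence the triangle integral $[f f'R]$ vanishes.

Now place $*$ at infinity, so that $\gamma_0=t$, $\gamma_{m+1}=th$ and $\xi_*=e_N^T$. By $G$-invariance and homogeneity in $\xi$, we have $R=t_N^{-N\Lambda}r(h)$. The lower unitriangular matrices of the upper left block fix $e_N^T$. So by B.1, $r$ depends only on $T_N$ and $T_{N-1}$.

The functions $f$ and $f'$ are arbitrary functions of $t$ and $t\,t(h)$, and the coefficients of $h_{k,k+1}$ in $\chi_t$ are arbitrary positive numbers. After extending $r$ to all determinants by scale invariance, the Lemma gives $r=0$. Since $\xi_*$ sweeps out the open orthant at fixed $x$, this proves (B.3) for almost every $(x,\xi)$.

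Finally, $|F(\xi)|$ decreases in each component of $\xi$. Approach any admissible $\xi$ from above, through points where (B.3) holds. Monotone convergence gives the positive case, and dominated convergence then gives the general one. $\square$

## Appendix C: The 6-j symbol

In this appendix $X$ denotes the left-hand side of (4.3).

### C.1 Convergence

Put $r=L_{13}L_{24}/(L_{14}L_{23})$. In terms of increments $h_1,h_2,h_3\in B_+$,

$$L_{13}L_{24}-L_{14}L_{23}=\sum_{i,j}(h_1)_{1i}(h_3)_{jN}\big((h_2)_{1j}(h_2)_{iN}-(h_2)_{1N}(h_2)_{ij}\big)\ge0,$$

so $r\ge1$. For $0<\delta<\min(\lambda,\lambda')$ and $\kappa=\lambda+\lambda'-2\delta$,

$$r^{N\delta}L_{13}^{-N\lambda}L_{24}^{-N\lambda'}\le(L_{14}L_{23})^{-N\delta}\big(L_{13}^{-N\kappa}+L_{24}^{-N\kappa}\big).\tag{C.1}$$

Neither term on the right has a crossing. By (3.2) and (3.7), each integrates at zero labels to $V_\delta(0,0)^2V_\kappa(0,0)$. So $X$ converges absolutely, even with an extra factor $\log r$.

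### C.2 A factorized amplitude

Apply (B.3) to the vertices $3$ and $4$, with the admissible covector $\xi=\xi_1+p\,\xi_2$, $p>0$. For weights $\lambda_3$ and $\lambda_4$, (3.2) and (3.6) give $A_F=V_{\lambda_3}(c,d)V_{\lambda_4}(d,a)$. With $\Lambda=\lambda_3+\lambda_4$,

$$\big[(L_{13}+pL_{23})^{-N\lambda_3}(L_{14}+pL_{24})^{-N\lambda_4}\big]_{abcd}=\frac{V_{\lambda_3}(c,d)\,V_{\lambda_4}(d,a)}{V_\Lambda(c,a)}\big[(L_{13}+pL_{23})^{-N\Lambda}\big]_{abc}.$$

The last bracket is a triangle with $\psi_a,\psi_b,\psi_c$ on the sides $31,12,23$.

Integrate against $p^{N\nu}dp/p$, with $0<\operatorname{Re}\nu<\operatorname{Re}\Lambda$. Euler's beta integral turns the triangle into $[L_{13}^{-N(\Lambda-\nu)}L_{23}^{-N\nu}]_{abc}=V_{\Lambda-\nu}(b,a)V_\nu(c,b)$. The result, which converges absolutely, is

$$\frac{\Gamma(\lambda_3;c,d)\,\Gamma(\lambda_4;d,a)\,\Gamma(\Lambda-\nu;b,a)\,\Gamma(\nu;c,b)}{N^3\,\Gamma(N\lambda_3)\,\Gamma(N\lambda_4)\,\Gamma(\Lambda;c,a)}.\tag{C.2}$$

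### C.3 Isolating the crossing

For $\sigma=e^{-i\theta}$ with $0\le\theta<\pi$, define

$$M(\sigma)=\int_0^\infty\frac{dp}p\,p^{N\lambda'}\big[(L_{13}+(1+\sigma)pL_{23})^{-N\lambda}(L_{14}+pL_{24})^{-N\lambda'}\big]_{abcd}.$$

Substituting $p=qL_{14}/L_{24}$ gives $M=[L_{13}^{-N\lambda}L_{24}^{-N\lambda'}\,\Theta((1+\sigma)/r)]_{abcd}$, where

$$\Theta(z)=\int_0^\infty\frac{dq}q\Big(\frac q{1+q}\Big)^{N\lambda'}(1+zq)^{-N\lambda}=\log\frac1{|z|}+O(1).$$

The estimate is uniform for $\operatorname{Re}z\ge0$ and $0<|z|\le2$, as one sees by splitting the integral at $q=1$ and $q=1/|z|$. With C.1, this gives

$$M(e^{-i\theta})=X\,\log\frac1{\pi-\theta}+O(1)\qquad\text{as }\theta\uparrow\pi.\tag{C.3}$$

We now compute $M$ exactly. For $\operatorname{Re}k=-y_0$,

$$(L_{13}+(1+\sigma)pL_{23})^{-N\lambda}=\int\frac{N\,dk}{2\pi i}\,\frac{\Gamma(Nk)\Gamma(N\lambda-Nk)}{\Gamma(N\lambda)}\,(\sigma pL_{23})^{-Nk}(L_{13}+pL_{23})^{-N(\lambda-k)}.$$

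At fixed $k$, the side $23$ carries $f(x)=e^{-Nkx_1}\psi_c(x)$. By (3.2), $f\in L^2$ and $\hat f(z)=V_k(c,z)$.

Let $\Phi(x)$ be the rest of the amplitude at fixed $\ell_{23}=x$, including the $p$ integral. Then $\Phi\in L^1(\psi_0\,dx)$, and $\int\Phi\,\psi_z\,dx$ is (C.2) with

$$c\to z,\qquad\lambda_3=\lambda-k,\qquad\lambda_4=\lambda',\qquad\nu=\lambda'-k.$$

Up to powers, this decays like $e^{-\frac{\pi N}2\sum_j|z_j|}$, while $d\mu$ grows at most like $e^{\pi(N-1)\sum_j|z_j|}$. So $\hat\Phi\in L^2(d\mu)$.

It follows that $\Phi\in L^2$. Indeed, $\vartheta_\tau\star\Phi=\int d\mu\,e^{-\tau|s|^2/2}\hat\Phi\,\psi_s$ stays bounded in $L^2$ as $\tau\to0$, so by Fatou's lemma it suffices that it converges to $\Phi$ in $L^1(\psi_0\,dx)$. Convolution with $\vartheta_\tau$ is a contraction on that space, so we need only check this on nonnegative functions in $C_c$. On those it preserves mass and converges in $L^2$, which implies the claim.

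We may therefore use Parseval's identity for $\int f\,\Phi\,dx$. The same argument at zero labels and real $k$ justifies exchanging the $k$ integral with the others.

Set $y_j=iz_j-k$. The factors $\Gamma(Nk)$ and $\Gamma(N\lambda-Nk)$ cancel, and the $z$-dependent gamma functions combine into $\prod_jP(y_j)$. The measure $\frac{N\,dk}{2\pi i}\,d\mu(z)$ is $N$ times the measure in $J_N$. Hence

$$M(\sigma)=\frac1N\,V_\lambda(b,a)\,V_{\lambda'}(d,a)\,J_N(\sigma).\tag{C.4}$$

### C.4 The coefficient of the logarithm

The last step resembles Manashov's derivation of Gustafson's integral [19]. Write $y=y_0+i\eta$. The labels are traceless, so the reflection formula and Stirling's formula give

$$|P(y)|\le C(1+|\eta|)^{-N}e^{-\pi N|\eta|},\qquad P(y)=(2\pi)^Ne^{i\pi Ny}\eta^{-N}\big(1+O(1/\eta)\big)\quad(\eta\to+\infty).$$

The measure in (1.4) is a product of two Vandermonde determinants. Andréief's identity gives

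$$J_n(\sigma)=(2\pi)^{-n(n-1)/2}\det_{1\le j,k\le n}\int\frac{d\eta}{2\pi}\,\eta^{j-1}e^{\pi(2k-n-1)\eta}\,\sigma^yP(y).\tag{C.5}$$

Take $n=N$ and $\sigma^y=e^{-i\theta y_0}e^{\theta\eta}$, and let $\theta\uparrow\pi$. Every entry has a finite limit except the one with $j=k=N$, which equals

$$(2\pi)^{N-1}e^{i\pi(N-1)y_0}\log\frac1{\pi-\theta}+O(1).$$

Its complementary minor tends to $e^{-i\pi(N-1)y_0}$ times the determinant in (C.5) for $n=N-1$ and $\sigma=1$. The phases and the powers of $2\pi$ cancel, so

$$J_N(e^{-i\theta})=\big(J_{N-1}(1)+o(1)\big)\log\frac1{\pi-\theta}.$$

Comparing this with (C.3) and (C.4) proves (4.3). $\square$
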